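\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand*{\ket}{\rangle}
\newcommand*{\bra}{\langle}
\newcommand*{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand*{\act}{\triangleright}
\newcommand*{\F}{\mathcal{F}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Duality for bornological quantum groups]{Pontrjagin duality for bornological
quantum groups without approximation or faithfulness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Pontrjagin duality for bornological algebras with a comultiplication, assuming
that there is a nonzero invariant functional and that one of the four Galois maps is
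invertible. The other Galois maps are then invertible as well, and the algebra is
essential and has approximate identities on compact sets. Moreover we show that the two
remaining axioms of a bornological quantum group, the approximation property and
faithfulness of the Haar functional, are equivalent. Both are automatic if the Haar
functional is positive. The duality theorem requires neither of them, provided that the
dual is described by its Galois maps.
\end{abstract}

\maketitle

\section{Introduction}

The algebraic quantum groups of van Daele \cite{vD1}, \cite{vD2} are regular multiplier
Hopf algebras with an invariant integral, and their duality theory needs nothing beyond
linear algebra. Voigt \cite{Voigt} carried this theory over to complete bornological
vector spaces, where it also covers Lie groups and their duals. His main theorem says
that a bornological quantum group has a dual of the same kind, and that the double dual
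is the original object. It rests on several hypotheses. The algebra and the
comultiplication are essential, all four Galois maps are isomorphisms, the Haar
functional is faithful, and the underlying space has the approximation property. The
last two conditions are also imposed by Rivet and Yuncken \cite{RY}, who pass from
bornological quantum groups with positive Haar functional to locally compact ones.

In the algebraic setting much is known to be automatic. A nonzero integral on a Hopf
algebra is unique \cite{Sullivan} and forces the antipode to be bijective
\cite{Radford}, see \cite{IR} for a short proof. Integrals on regular multiplier Hopf
algebras are faithful \cite{vD2}. Bijectivity of all Galois maps follows from that of a
suitable pair \cite{vD3}, and it also follows from the existence of faithful left and
right integrals \cite{vDW}, \cite{vD4}. However, arguments with finite sums of tensors
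do not survive completion. An element of a completed tensor product may vanish as an
operator and still have nonzero trace, and a map with dense range need not be
invertible. In fact, the result of \cite{vDW} is false for bornological algebras.

In this paper we start from a nondegenerate bornological algebra $H$ whose bounded
functionals separate points, together with a comultiplication whose Galois maps take
values in $H \cotimes H$. This is part of the framework of \cite{Voigt}. Beyond it we
assume only that there is a nonzero left invariant functional $\phi$ and that the single
Galois map $a \otimes b \mapsto \Delta(a)(1 \otimes b)$ is an isomorphism. We obtain
three results. Firstly, $H$ satisfies all axioms of a bornological quantum group except
possibly faithfulness and the approximation property. In particular, the antipode has a
bounded inverse. Secondly, $\phi$ is faithful if and only if $H$ has the approximation
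property, and both conditions hold if $\phi$ is positive. Hence the approximation
property can be deleted from the definition in \cite{Voigt}, and both conditions can be
deleted from the definition in \cite{RY}, without changing the class of objects.
Thirdly, Pontrjagin duality holds whether or not these conditions are satisfied. In this
generality the dual is described by the axioms of B\"ohm and Lack \cite{BL}, and its
product is nondegenerate precisely if $\phi$ is faithful. We do not know whether, in the
absence of positivity, $\phi$ can actually fail to be faithful. None of our results
depends on the answer.

Let us comment on the methods. The construction of the counit and the antipode follows
\cite{vD1}, with the integral replacing the missing Galois maps. To invert the antipode
we use an adjoint action twisted by $S^3$, which is suggested by Radford's formula for
$S^4$ and gives the inverse explicitly. Approximate identities come from a Hahn-Banach
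argument, an analytic form of the construction of local units in \cite{DvDZ}. They lead
to nuclear operators approximating the identity. The main difficulty is to pass to
finite rank operators without leaving a fixed Banach space. Here we use the fact, going
back to Grothendieck \cite{Grothendieck}, that a product of two nuclear operators has a
well-behaved trace on any space.

The paper is organized as follows. Section \ref{secborn} contains two lemmas on
bornological vector spaces. In section \ref{secpre} we state our hypotheses and
construct approximate identities. The counit and the antipode are obtained in section
\ref{secant}. In section \ref{secint} we prove uniqueness of the integral and invert the
antipode. Section \ref{secap} relates faithfulness to the approximation property, and
section \ref{secdual} contains the duality theorem. Finally, in section \ref{secex} we
discuss special cases and show by examples that the integral and the invertible Galois
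map are both needed.

\section{Approximation in bornological vector spaces}\label{secborn}

In this section we fix our terminology and prove two auxiliary results. For background
we refer to \cite{Meyer} and \cite{Voigt}.

All bornological vector spaces are complex, convex and complete. Members of the
bornology are called small, and $\bra B \ket$ is the Banach space spanned by a
completant small disk $B$. We write $V'$ for the space of bounded functionals on $V$ and
call $V$ regular if $V'$ separates points. A set is compact if it is compact in some
$\bra B \ket$. Maps $f_n$ converge to $f$ uniformly on $K$ if
$f_n(x) - f(x) \in \varepsilon_n B$ for all $x \in K$, where $B$ is a fixed small disk
and $\varepsilon_n \to 0$. The space $V$ has the approximation property if on each
compact set the identity is a uniform limit of a sequence of bounded finite rank
operators. Such a space is regular.

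We use two standard facts \cite{Grothendieck}, \cite{Meyer}. Every compact set is
contained in a compact disk $C_0$, and $C_0$ is compact in $\bra C \ket$ for some larger
compact disk $C$. Moreover, for every small subset $Z$ of the completed tensor product
$V \cotimes V$ there is a completant small disk $B \subset V$ such that each element of
$Z$ has the form
\begin{equation}\label{series}
\sum_{j = 1}^\infty \lambda_j\, w_j \otimes v_j, \qquad
\lambda_j \geq 0, \quad \sum_j \lambda_j \leq 1, \quad w_j, v_j \in B.
\end{equation}
If $Z$ is compact then $B$ can be chosen compact.

\begin{lemma}\label{HB}
Let $Y: V \to V \cotimes V$ be a bounded linear map and let $\theta \in V'$ satisfy
$(\id \cotimes \theta) Y = \id$. For every compact set $K \subset V$ there is a compact
disk $C$ with the following property. If $\F \subset V'$ is a linear subspace and
$\theta$ vanishes on all elements of $\bra C \ket$ annihilated by $\F$, then there are
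$\omega_n \in \F$ such that
$$
(\id \cotimes \omega_n) Y(x) - x \in n^{-1} C \qquad \text{for all } x \in K.
$$
\end{lemma}
\begin{proof}
Write the elements of $Y(K)$ in the form (\ref{series}) with $w_j, v_j$ in a compact
disk $C_0$, and choose a compact disk $C \supset C_0$ such that $C_0$ is compact in
$\bra C \ket$. For the topology of uniform convergence on compact sets, the dual of
$\bra C \ket'$ is $\bra C \ket$. By the Hahn-Banach theorem the restriction of $\theta$
to $\bra C \ket$ therefore lies in the closure of the restriction of $\F$. Choose
$\omega_n \in \F$ with $|\omega_n - \theta| \leq 1/n$ on $C_0$. The difference in
question equals $\sum_j \lambda_j (\omega_n - \theta)(v_j) w_j$ and lies in
$n^{-1} C_0$.
\end{proof}

An operator on $V$ is nuclear if it has the form $\sum_i \lambda_i f_i(\cdot) v_i$,
where $\lambda_i \geq 0$ is summable, the set of all $v_i$ is small, and the functionals
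$f_i$ are uniformly bounded on small sets. The next lemma is a form of a classical
observation, see \cite{Grothendieck}, \cite{Pietsch}.

\begin{lemma}\label{HS}
Let $A = \sum_i \lambda_i f_i(\cdot) v_i$ and $B = \sum_j \kappa_j g_j(\cdot) w_j$ be
nuclear operators on $V$ with $(AB)^2 = 0$. Then
$\sum_{i,j} \lambda_i \kappa_j f_i(w_j) g_j(v_i) = 0$.
\end{lemma}
\begin{proof}
We have $A = JQ$ where $Q: V \to l^2$ and $J: l^2 \to V$ are given by
$Q(x)_i = \lambda_i^{1/2} f_i(x)$ and $J(\xi) = \sum_i \lambda_i^{1/2} \xi_i v_i$.
Factor $B = J'Q'$ in the same way. The matrices of $QJ'$ and $Q'J$ are square summable.
Hence their product $QBJ$ is a trace class operator on $l^2$, and its trace is the given
sum. Since $(QBJ)^3 = QB(AB)^2J = 0$ this trace vanishes.
\end{proof}

\section{Quantum pregroups and approximate identities}\label{secpre}

In this section we formulate our hypotheses and show that they exclude degeneracy of the
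multiplication in tensor products.

Let $H$ be a bornological algebra with multiplication $\mu$ and multiplier algebra
$M(H)$. It is nondegenerate if each of the conditions $aH = 0$ and $Ha = 0$ implies
$a = 0$. A functional $\phi$ is faithful if each of the conditions $\phi(aH) = 0$ and
$\phi(Ha) = 0$ implies $a = 0$. We say that a bounded homomorphism
$\Delta: H \to M(H \cotimes H)$ has bounded Galois maps if there are bounded
endomorphisms $\gamma_l, \gamma_r, \rho_l, \rho_r$ of $H \cotimes H$ such that
\begin{align*}
\gamma_l(a \otimes x) &= \Delta(a)(x \otimes 1), &
\gamma_r(a \otimes x) &= \Delta(a)(1 \otimes x), \\
\rho_l(x \otimes a) &= (x \otimes 1)\Delta(a), &
\rho_r(x \otimes a) &= (1 \otimes x)\Delta(a)
\end{align*}
in $M(H \cotimes H)$. We fix such maps, and we will see in a moment that they are
unique. A bounded functional $\phi$ is left invariant if
$$
(\id \cotimes \phi)\gamma_l(a \otimes x) = \phi(a) x
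= (\id \cotimes \phi)\rho_l(x \otimes a)
$$
for all $a, x \in H$. Right invariance is defined analogously. Superscripts denote leg
numbers, and $\tau$ is the flip map.

\begin{definition}\label{defpre}
A quantum pregroup is a regular nondegenerate bornological algebra $H$ together with a
bounded homomorphism $\Delta: H \to M(H \cotimes H)$ with bounded Galois maps and a
nonzero left invariant functional $\phi$, such that
\begin{enumerate}
\item[a)] $\Delta$ is coassociative, that is,
$\rho_l^{12} \gamma_r^{23} = \gamma_r^{23} \rho_l^{12}$,
\item[b)] $\gamma_r$ is a bornological isomorphism.
\end{enumerate}
\end{definition}

A bornological quantum group in the sense of \cite{Voigt} is a quantum pregroup with the
following additional properties. The space $H$ has the approximation property, $\phi$ is
faithful, and all Galois maps are isomorphisms. Moreover $H$ and $\Delta$ are essential.
This means that the natural maps $H \cotimes_H V \to V$ and $V \cotimes_H H \to V$ are
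isomorphisms for $V = H$, and for $V = H \cotimes H$ with the actions given by $\Delta$.

Until the end of section \ref{secdual} we let $H$ be a quantum pregroup, and we fix
$h \in H$ with $\phi(h) = 1$.

\begin{prop}\label{approxid}
For every compact set $K \subset H$ there are sequences $u_n$ and $u_n'$ in $H$ such
that $u_n x \to x$ and $x u_n' \to x$ uniformly on $K$. Consequently, for any
bornological vector space $V$, an element $z \in H \cotimes V$ vanishes if
$(H \otimes 1) z = 0$ or $z (H \otimes 1) = 0$.
\end{prop}
\begin{proof}
We apply lemma \ref{HB} to $Y(x) = \gamma_l(h \otimes x)$ and $\theta = \phi$. Let $\F$
be the span of the functionals $\omega(pq\, \cdot)$ with $\omega \in H'$ and
$p, q \in H$. It separates points because $H$ is regular and nondegenerate. For
$y \in H$ we have
$$
(y \otimes pq)\, Y(x) = (y \otimes p)\, \rho_r(q \otimes h)\, (x \otimes 1)
$$
in $H \cotimes H$. Applying $\id \cotimes \omega$ and cancelling $y$ shows that
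$(\id \cotimes \omega(pq\, \cdot)) Y$ is left multiplication by the element
$(\id \cotimes \omega(p\, \cdot)) \rho_r(q \otimes h)$ of $H$. This yields $u_n$, and
$u_n'$ is obtained by passing to the opposite algebra. Finally, any
$z \in H \cotimes V$ is an absolutely convex series of elementary tensors with factors
in compact sets. Hence $z$ is the limit of $(u_n \otimes 1) z$ and of
$z (u_n' \otimes 1)$ for suitable sequences.
\end{proof}

In particular, all tensor powers of $H$ are nondegenerate and the Galois maps are
determined by $\Delta$. The proof did not use conditions a) and b). Thus an algebra
satisfying the axioms of \cite{Voigt} apart from the approximation property has
nondegenerate tensor powers, its coassociativity can be written in the form a), and it
is a quantum pregroup.

Proposition \ref{approxid} allows us to use the Sweedler notation with the usual
covering rules, compare \cite{DvDZ}, \cite{RY}. If all legs but one of
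$a_{(1)} \otimes \cdots \otimes a_{(n)}$ are multiplied by elements of $H$, on either
side, then the expression denotes the element of $H^{\cotimes n}$ obtained by successive
application of Galois maps. By coassociativity and nondegeneracy the order in which this
is done is irrelevant. The result depends boundedly on all variables, and bounded
multilinear maps may be applied to its legs. Formulas in which a leg is left without a
cover are identities of multipliers. In this way every formula below abbreviates an
identity of bounded maps between completed tensor products.

\section{The counit and the antipode}\label{secant}

In this section we construct the counit and the antipode of a quantum pregroup. We
abbreviate $\gamma = \gamma_r$ and $\rho = \rho_l$. The relations
\begin{equation}\label{galois}
\gamma(\mu \cotimes \id) = (\mu \cotimes \id)\gamma^{13}\gamma^{23}, \quad
\gamma^{23}\gamma^{12} = \gamma^{12}\gamma^{13}\gamma^{23}, \quad
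(\mu \cotimes \id)\gamma^{23} = (\id \cotimes \mu)\rho^{12}
\end{equation}
are immediate in Sweedler notation. Note also that $\gamma$, and hence $\gamma^{-1}$,
commutes with right multiplication in the second leg.

\begin{prop}\label{counit}
There is a nonzero bounded homomorphism $\epsilon: H \to \mathbb{C}$ such that
$(\epsilon \cotimes \id)\gamma = \mu = (\id \cotimes \epsilon)\rho$.
\end{prop}
\begin{proof}
Set $E = \mu\gamma^{-1}$. The first two relations in (\ref{galois}) give
$$
\gamma(E \cotimes \id) = (\mu \cotimes \id)\gamma^{13}\gamma^{23}(\gamma^{12})^{-1}
= (E \cotimes \id)\gamma^{23}.
$$
Thus the left multiplier $E_a = E(a \otimes \cdot)$ satisfies
$\gamma(E_a y \otimes z) = (E_a \cotimes \id)\gamma(y \otimes z)$. Multiplying on the
right by $x \otimes 1$ and cancelling $1 \otimes z$ we get
$\gamma_l(E_a y \otimes x) = (E_a \cotimes \id)\gamma_l(y \otimes x)$. For $y = h$, left
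invariance yields $\phi(E_a h) x = E_a x$. So $\epsilon(a) = \phi(E_a h)$ satisfies
$E = \epsilon \cotimes \id$, which is the first identity. The second one follows from
$$
(\id \cotimes E)\rho^{12} = (\id \cotimes \mu)\rho^{12}(\gamma^{23})^{-1}
= \mu \cotimes \id.
$$
Clearly $\epsilon \neq 0$. Finally,
$(\epsilon\mu \cotimes \id)\gamma^{13}\gamma^{23}$ and
$(\epsilon \cotimes \epsilon \cotimes \id)\gamma^{13}\gamma^{23}$ are both equal to
$\mu(\mu \cotimes \id)$, so that $\epsilon$ is multiplicative.
\end{proof}

We fix $k \in H$ with $\epsilon(k) = 1$. A leg to which a nonzero bounded character is
applied counts as covered, since we may insert an element on which the character takes
the value $1$.

\begin{prop}\label{antipode}
There is a bounded algebra antihomomorphism $S: H \to H$ such that
$$
S(a_{(1)}) a_{(2)} = \epsilon(a) 1 = a_{(1)} S(a_{(2)}), \qquad
\Delta(S(a)) = S(a_{(2)}) \otimes S(a_{(1)}).
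$$
Every left invariant functional $\lambda$ satisfies
\begin{equation}\label{inv1}
b_{(1)} \lambda(a b_{(2)}) = S(a_{(1)}) \lambda(a_{(2)} b).
\end{equation}
\end{prop}
\begin{proof}
We first define $S(a)$ as a left multiplier by
$S(a) y = (\epsilon \cotimes \id)\gamma^{-1}(a \otimes y)$. Then
$S(a_{(1)}) a_{(2)} y = \epsilon(a) y$. Applying $\epsilon \cotimes \id$ to
$\gamma^{-1}(\mu \cotimes \id) = (\mu \cotimes \id)(\gamma^{23})^{-1}(\gamma^{13})^{-1}$
gives $S(ab) = S(b) S(a)$. Since $\rho^{12}$ commutes with $(\gamma^{23})^{-1}$ we have
$x a_{(1)} \otimes S(a_{(2)}) y = (x \otimes 1)\gamma^{-1}(a \otimes y)$, and hence
$x a_{(1)} S(a_{(2)}) y = \epsilon(a) xy$.

Now consider $S(a_{(1)}) a_{(2)} b_{(1)} y\, \lambda(a_{(3)} b_{(2)})$. Contracting the
first two legs of $a$ gives $b_{(1)} y\, \lambda(a b_{(2)})$, whereas invariance of
$\lambda$ gives $S(a_{(1)}) y\, \lambda(a_{(2)} b)$. This proves (\ref{inv1}), which can
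be written as $(\id \cotimes \lambda)\rho_r = S (\id \cotimes \lambda)\gamma$. It follows
that
$$
S(c) = (\id \cotimes \phi)\rho_r \gamma^{-1}(c \otimes h),
$$
so $S$ is a bounded map from $H$ to $H$.

We have $y = S(k_{(1)}) \cdot k_{(2)} y$ and $y = y k_{(1)} \cdot S(k_{(2)})$. By
iteration, for each $j \geq 0$ the two maps $H \cotimes H \to H$ given by
\begin{equation}\label{factor}
y' \otimes y'' \mapsto S^j(y') y'', \qquad y' \otimes y'' \mapsto y' S^j(y'')
\end{equation}
have bounded linear splittings. Therefore a leg of the form $S^j(a_{(i)})$ is covered as
soon as it is multiplied by an element of $H$. By proposition \ref{approxid} the result
does not depend on the splitting.

For $w \in H \cotimes H$ we have
$\Delta(S(a_{(1)}))\Delta(a_{(2)}) w = \epsilon(a) w$. Indeed, this is clear for
$w = \Delta(y)(1 \otimes z)$, and $\gamma$ is an isomorphism. Hence
$$
(S(a_{(2)}) \otimes S(a_{(1)})) w
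= \Delta(S(a_{(1)}))\,(a_{(2)} S(a_{(5)}) \otimes a_{(3)} S(a_{(4)}))\, w
= \Delta(S(a)) w,
$$
which completes the proof.
\end{proof}

We need three companions of (\ref{inv1}). For algebraic quantum groups such formulas go
back to \cite{vD2}.

\begin{lemma}\label{strong}
Let $\lambda$ be left invariant and let $\psi$ be right invariant. Then $\lambda S$ is
right invariant, and
\begin{align}
x_{(1)} \lambda(x_{(2)} S(a)) &= a_{(2)} \lambda(x S(a_{(1)})), \label{inv2} \\
\psi(x_{(1)} a) x_{(2)} &= \psi(x a_{(1)}) S(a_{(2)}), \label{inv3} \\
\psi(S(a) x_{(1)}) x_{(2)} &= a_{(1)} \psi(S(a_{(2)}) x). \label{inv4}
\end{align}
\end{lemma}
\begin{proof}
Invariance of $\lambda$ gives $\lambda S(a) y = \lambda S(a_{(1)}) S(a_{(2)}) y$.
Replacing $a \otimes y$ by $a_{(1)} \otimes a_{(2)} y$ we obtain
$\lambda S(a_{(1)}) a_{(2)} y = \lambda S(a) y$. The three formulas follow by evaluating
\begin{gather*}
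x_{(1)} S(a_{(2)}) a_{(3)}\, \lambda(x_{(2)} S(a_{(1)})), \qquad
\psi(x_{(1)} a_{(1)})\, x_{(2)} a_{(2)} S(a_{(3)}), \\
\psi(S(a_{(3)}) x_{(1)})\, a_{(1)} S(a_{(2)}) x_{(2)}
\end{gather*}
once with the antipode identities and once with invariance.
\end{proof}

\section{The integral and the inverse of the antipode}\label{secint}

In this section we show that the integral is unique and that $S$ is an isomorphism.
Since faithfulness is not available, we can never cancel $\phi$ from an equation. Our
substitute is the action
$$
y \act x = y_{(2)}\, x\, S^3(y_{(1)})
$$
of $H$ on itself. The antipode identities give $(yy') \act x = y \act (y' \act x)$ and
\begin{equation}\label{untwist}
y x = y_{(2)} \act (x S^2(y_{(1)})).
\end{equation}

\begin{lemma}\label{twist}
If $\lambda$ is left invariant and $y \in H$, then $\lambda(y \act \cdot)$ is left
invariant.
\end{lemma}
\begin{proof}
For $u, v, x \in H$ we have
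\begin{align*}
u x_{(1)} v \otimes y \act x_{(2)}
&= u S(y_{(4)}) y_{(5)}\, x_{(1)}\, S^3(y_{(2)}) S^2(y_{(3)}) v
\otimes y_{(6)} x_{(2)} S^3(y_{(1)}) \\
&= (u S(y_{(3)}) \otimes 1)\, \Delta\bigl(y_{(4)} x S^3(y_{(1)})\bigr)\,
(S^2(y_{(2)}) v \otimes 1).
\end{align*}
In the last expression the first three legs of $y$ are covered by $x, v$ and $u$.
Applying $\id \cotimes \lambda$ we obtain
$u S(y_{(3)}) S^2(y_{(2)}) v\, \lambda(y_{(4)} x S^3(y_{(1)}))
= uv\, \lambda(y \act x)$.
\end{proof}

\begin{prop}\label{unique}
Every left invariant functional on $H$ is a multiple of $\phi$. Moreover
$\phi S \neq 0$, and there is a nonzero bounded character $\alpha$ of $H$ such that
$\phi(y \act x) = \alpha(y) \phi(x)$.
\end{prop}
\begin{proof}
By (\ref{factor}) there are $x, y$ with $\phi(y S^2(x)) \neq 0$, and (\ref{untwist})
gives $y S^2(x) = y_{(2)} \act S^2(x y_{(1)})$. Hence there is $y_0$ such that the left
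invariant functional $\lambda_0 = \phi(y_0 \act \cdot)$ satisfies
$\lambda_0 S^2 \neq 0$. The functional $\psi_0 = \lambda_0 S$ is right invariant, and we
can choose $g \in H$ with $\psi_0(S(g)) = 1$.

Let $\lambda$ be left invariant. Apply $\psi_0$ to formula (\ref{inv1}) for $\phi$ with
$a = h$, and apply $\lambda$ to formula (\ref{inv4}) for $\psi_0$ with $a = g$. This
gives
$$
\psi_0(b) = \psi_0 S(h_{(1)})\, \phi(h_{(2)} b), \qquad
\lambda(x) = \lambda(g_{(1)})\, \psi_0(S(g_{(2)}) x).
$$
Consequently $\lambda = \phi(m\, \cdot)$ for a multiplier $m$. Next let $d_b$ be the
multiplier $\lambda_0(b_{(1)}) b_{(2)}$. Applying $\lambda_0$ to (\ref{inv1}) gives
$\lambda(a d_b) = \psi_0(a) \lambda(b)$, and the same formula holds with $\phi$ in place
of $\lambda$. Therefore
$$
\psi_0(a) \lambda(b) = \phi(m a d_b) = \psi_0(m a) \phi(b)
$$
for all $a, b$. Since $\psi_0 \neq 0$, the functional $\lambda$ is a multiple of $\phi$.

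In particular this applies to $\lambda_0$, so $\phi S \neq 0$. By lemma \ref{twist} we
have $\phi(y \act x) = \alpha(y)\phi(x)$ with $\alpha(y) = \phi(y \act h)$. The
functional $\alpha$ is multiplicative because $\act$ is an action, and
$\alpha(y_0) \neq 0$.
\end{proof}

By (\ref{factor}) the character $\alpha S$ is nonzero as well. The maps
$a \mapsto \alpha(a_{(1)}) a_{(2)}$ and $a \mapsto a_{(1)} \alpha(a_{(2)})$ are
bornological algebra automorphisms of $H$, and their inverses are obtained by replacing
$\alpha$ with $\alpha S$.

\begin{theorem}\label{regular}
The antipode of a quantum pregroup $H$ is a bornological isomorphism. All Galois maps
are isomorphisms, and $H$ and $\Delta$ are essential.
\end{theorem}
\begin{proof}
Put $\psi = \phi S$ and choose $g$ with $\psi(g) = 1$. Applying $\phi$ to (\ref{inv3})
with $a = g$ shows $\phi = \psi(\cdot\, e)$ for the multiplier
$e = g_{(1)} \psi(g_{(2)})$. Define bounded maps $Q: H \cotimes H \to H$ and
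$L: H \to H$ by
$$
Q(b \otimes a) = \psi(b a_{(1)}) a_{(2)}, \qquad
L(z) = Q\bigl(z_{(2)} \otimes h S^3(z_{(1)}) e\bigr).
$$
Formulas (\ref{inv3}) and (\ref{inv4}) state that
$$
S Q(b \otimes a) = \psi(b_{(1)} a) b_{(2)}, \qquad
Q(S(b) \otimes a) = b_{(1)} \psi(S(b_{(2)}) a).
$$
Hence we obtain
\begin{align*}
S L(z) &= \phi\bigl(z_{(2)} h S^3(z_{(1)})\bigr) z_{(3)}
= \phi(z_{(1)} \act h)\, z_{(2)} = \alpha(z_{(1)}) z_{(2)}, \\
L S(z) &= z_{(1)} \phi\bigl(S(z_{(2)}) h S^4(z_{(3)})\bigr)
= z_{(1)}\, \phi(S(z_{(2)}) \act h) = z_{(1)}\, \alpha S(z_{(2)}).
\end{align*}
Both composites are isomorphisms, and so $S$ is an isomorphism. The remaining Galois
maps have the bounded inverses
\begin{gather*}
\gamma_l^{-1}(x \otimes a) = a_{(2)} \otimes S^{-1}(a_{(1)}) x, \qquad
\rho_l^{-1}(x \otimes a) = x S(a_{(1)}) \otimes a_{(2)}, \\
\rho_r^{-1}(a \otimes x) = x S^{-1}(a_{(2)}) \otimes a_{(1)}.
\end{gather*}

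The map $s(y) = \gamma^{-1}(k \otimes y)$ is a right $H$-linear splitting of $\mu$. In
$H \cotimes_H H$ we have $s(ay) = s(a)(1 \otimes y) = a \otimes y$, so $H$ is essential.
Finally, $\gamma$ identifies left multiplication on the first factor of $H \cotimes H$
with the left action given by $\Delta$, and $\rho$ identifies right multiplication on
the second factor with the right action. Hence $\Delta$ is essential.
\end{proof}

We conclude this section with the modular data. By (\ref{untwist}) the automorphism
$\sigma(y) = S^2(y_{(1)}) \alpha(y_{(2)})$ satisfies
\begin{equation}\label{sigma}
\phi(y x) = \phi(x \sigma(y)).
\end{equation}
For $\omega \in H'$ and $y \in H$ the functional
$b \mapsto \phi(b_{(1)}) \omega(b_{(2)} y)$ is left invariant. Proposition \ref{unique}
thus shows $\phi(b_{(1)}) b_{(2)} = \phi(b) \delta$ for the multiplier
$\delta = \phi(h_{(1)}) h_{(2)}$. Applying $\Delta$ and $\epsilon$ gives
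$\Delta(\delta) = \delta \otimes \delta$ and $\epsilon(\delta) = 1$, so that $\delta$ is
invertible with $S(\delta) = \delta^{-1}$. Here and below we extend the structure maps
to multipliers. Applying $\phi$ to (\ref{inv2}) with $x = h$ we obtain
\begin{equation}\label{delta}
\phi(\delta S(a)) = \phi(a).
\end{equation}

\section{Faithfulness and the approximation property}\label{secap}

In this section we prove that the two remaining axioms of a bornological quantum group
are equivalent.

For $t = \sum_j \lambda_j w_j \otimes v_j$ in $H \cotimes H$ we define a scalar and a
nuclear operator by
$$
\tr(t) = \sum_j \lambda_j \phi(w_j v_j), \qquad
[t](a) = \sum_j \lambda_j \phi(a v_j) w_j.
$$
Both depend only on $t$. Set $\theta_1 = \phi$ and $\theta_2 = \epsilon$, and consider
the bounded maps from $H$ to $H \cotimes H$ given by
\begin{align*}
t_1(c) &= S(k_{(1)}) \otimes k_{(2)} c, & z_1(a) &= S(k_{(1)}) \otimes a k_{(2)}, \\
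t_2(c) &= h S(c_{(1)}) \otimes c_{(2)}, & z_2(a) &= h S^2(a_{(1)}) \otimes a_{(2)}.
\end{align*}
Using the antipode identities and (\ref{inv1}) we find
\begin{equation}\label{trace}
\tr(t_i(c)) = \theta_i(c), \qquad
[t_i(c)](a) = (\id \cotimes \phi(\cdot\, c))(z_i(a))
\end{equation}
for $i = 1, 2$.

\begin{prop}\label{faithful}
The functional $\phi$ is faithful in each of the following cases.
\begin{enumerate}
\item[a)] $H$ has the approximation property.
\item[b)] $H$ is a $*$-algebra with bounded involution and $\phi(a^* a) \geq 0$ for all
$a \in H$.
\end{enumerate}
\end{prop}
\begin{proof}
We claim that in both cases $[t] = 0$ implies $\tr(t) = 0$. Write $t$ in the form
(\ref{series}) with $w_j, v_j$ in a compact set. If $[t] = 0$ then
$\sum_j \lambda_j \phi(F(w_j) v_j) = 0$ for every finite rank operator $F$. In case a)
we let $F$ tend to the identity. In case b) let $\Lambda$ be the canonical bounded map
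from $H$ to the Hilbert space obtained from the form $\bra a, b \ket = \phi(b^* a)$. The
trace class operator
$$
\xi \mapsto \sum_j \lambda_j \bra \xi, \Lambda(v_j) \ket \Lambda(w_j^*)
$$
maps $\Lambda(a^*)$ to $\Lambda([t](a)^*) = 0$ and therefore vanishes. Its trace is the
complex conjugate of $\tr(t)$. This proves the claim.

Let $N$ be the space of all $c$ with $\phi(Hc) = 0$. By (\ref{trace}) and the claim,
$\epsilon$ vanishes on $N$. If $c \in N$, $x \in H$ and $\omega \in H'$, then
(\ref{inv1}) shows that $\omega(x c_{(1)}) c_{(2)}$ lies in $N$. Applying $\epsilon$
gives $\omega(xc) = 0$, and hence $c = 0$. The other half of faithfulness follows from
(\ref{sigma}).
\end{proof}

\begin{theorem}\label{ap}
If $\phi$ is faithful then $H$ has the approximation property.
\end{theorem}
\begin{proof}
We proceed in three steps.

\emph{Step 1. Approximation by nuclear operators.} The maps
$$
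Y_1(x) = h_{(1)} x \otimes h_{(2)}, \qquad Y_2(x) = x_{(1)} \otimes k x_{(2)}
$$
satisfy $(\id \cotimes \theta_i) Y_i = \id$. For $q \in H$ put
$P_i(q) = (\id \cotimes \phi(q\, \cdot)) Y_i$. Then $P_1(q)$ is left multiplication by
$u_q = h_{(1)} \phi(q h_{(2)}) \in H$, and (\ref{inv1}) gives
$P_2(r)(x) = S((rk)_{(1)})\, \phi((rk)_{(2)} x)$. Therefore
\begin{equation}\label{kernel}
P_1(q) P_2(r)(x) = (\id \cotimes \phi(\cdot\, x))\bigl(\rho^{-1}(u_q \otimes rk)\bigr).
\end{equation}
In particular $P_1(q) P_2(r)$ is nuclear.

Let $K \subset H$ be compact. Lemma \ref{HB} provides a compact disk $C_2$ for $Y_2$ and
$K$, and then a compact disk $C_1$ for $Y_1$ and $K + C_2$. Suppose that $U \subset H$
is a linear subspace such that
\begin{equation}\label{local}
c \in \bra C_i \ket \ \text{ and } \ \phi(Uc) = 0 \quad \Longrightarrow \quad
\theta_i(c) = 0 \qquad (i = 1, 2).
\end{equation}
Taking $\F = \phi(U\, \cdot)$ in the lemma, we find $q_n, r_n \in U$ such that
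$T_n = P_1(q_n) P_2(r_n)$ satisfies
\begin{equation}\label{Tn}
T_n(x) - x \in n^{-1}(C_1 + C_2) \qquad \text{for all } x \in K.
\end{equation}
Since $\phi$ is faithful, condition (\ref{local}) holds for $U = H$.

\emph{Step 2. A local criterion for vanishing of the trace.} We claim that for every
compact disk $Z \subset H \cotimes H$ there is a small disk $D \subset H$ such that
$\tr(t) = 0$ whenever $t \in \bra Z \ket$ and $[t]$ vanishes on $D$.

Write the elements of $Z$ in the form (\ref{series}) with $w_j, v_j$ in a compact disk
$K'$. By step 1 there are nuclear operators $T_n$ of the form (\ref{kernel}) converging
to the identity uniformly on $K'$, and by (\ref{Tn}) all sets $T_n(K')$ lie in one small
disk $D$. Assume that $t \in Z$ and that $[t]$ vanishes on $D$. The range of $[t]$ is
contained in $\bra K' \ket$, so $[t] T_n [t] = 0$. Lemma \ref{HS}, applied to $T_n$ and
$[t]$, gives
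$$
\sum_j \lambda_j \phi(T_n(w_j) v_j) = 0.
$$
Letting $n$ tend to infinity we obtain $\tr(t) = 0$.

\emph{Step 3. Approximation by finite rank operators.} Let $K$, $C_1$ and $C_2$ be as in
step 1. Choose $D$ according to step 2 for a compact disk containing $t_1(C_1)$ and
$t_2(C_2)$. The elements of $z_1(D)$ and $z_2(D)$ have the form (\ref{series}) with
factors in a completant small disk $D'$. If $c \in \bra C_i \ket$ and $\phi(D'c) = 0$,
then $[t_i(c)]$ vanishes on $D$ by (\ref{trace}), and hence
$\theta_i(c) = \tr(t_i(c)) = 0$. Thus (\ref{local}) holds for $U = \bra D' \ket$, and we
obtain operators $T_n$ satisfying (\ref{Tn}) with $q_n, r_n \in \bra D' \ket$.

The tensor in (\ref{kernel}) is a bounded bilinear function of $q$ and $r$. Hence there
is a completant small disk $B$, independent of $n$, such that
$$
T_n(x) = \sum_j \lambda_{nj}\, \phi(v_{nj} x)\, w_{nj}, \qquad
\sum_j |\lambda_{nj}| < \infty, \quad v_{nj}, w_{nj} \in B.
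$$
Truncating these series yields finite rank operators $F_n$ with
$F_n(x) - T_n(x) \in n^{-1} B$ for all $x \in K$. By (\ref{Tn}) they converge to the
identity uniformly on $K$.
\end{proof}

\section{Pontrjagin duality}\label{secdual}

In this section we construct the dual of an arbitrary quantum pregroup and prove the
main theorem.

If $\phi$ is not faithful then the dual cannot be realized inside $H'$. We therefore
describe it by Galois maps. The first three lines in the following definition are the
axioms of B\"ohm and Lack \cite{BL}. We do not require the product to be nondegenerate.

\begin{definition}\label{monoid}
A multiplier Hopf monoid with integral is a bornological vector space $V$ together with
automorphisms $\gamma, \rho$ of $V \cotimes V$ and nonzero functionals
$\epsilon, \phi \in V'$ such that
\begin{align*}
\gamma^{23}\gamma^{12} &= \gamma^{12}\gamma^{13}\gamma^{23}, &
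(\id \cotimes \epsilon)\gamma &= \id \cotimes \epsilon, \\
\rho^{12}\rho^{23} &= \rho^{23}\rho^{13}\rho^{12}, &
(\epsilon \cotimes \id)\rho &= \epsilon \cotimes \id, \\
\rho^{12}\gamma^{23} &= \gamma^{23}\rho^{12}, &
(\epsilon \cotimes \id)\gamma &= (\id \cotimes \epsilon)\rho, \\
&& (\id \cotimes \phi)\rho &= \id \cotimes \phi.
\end{align*}
Its product is $\mu = (\id \cotimes \epsilon)\rho$. A second such structure
$(\hat{\gamma}, \hat{\rho}, \hat{\epsilon}, \hat{\phi})$ on $V$ is dual to the first one
if $\hat{\rho} = \tau\rho^{-1}\tau$, $\hat{\epsilon} = \phi$ and
$\hat{\phi} = \epsilon$.
\end{definition}

The rule for $\hat{\rho}$ is the one used for multiplicative unitaries \cite{BaSka}, and
duality is a symmetric relation. By proposition \ref{counit} and theorem \ref{regular},
a quantum pregroup is a multiplier Hopf monoid with integral, where $\gamma = \gamma_r$
and $\rho = \rho_l$. Applying $\id \cotimes \epsilon \cotimes \id$ to the commutation
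relation in definition \ref{monoid} gives
$(\mu \cotimes \id)\gamma^{23} = (\id \cotimes \mu)\rho^{12}$. Hence $\gamma$ is
determined by $\rho$ and $\epsilon$ whenever the product has the cancellation property
stated in proposition \ref{approxid}.

To define the dual of $H$ consider the algebra antiautomorphism $R_0 = S^{-1}\sigma$ and
put
$$
R(y) = R_0(y \delta^{-1}) = \alpha(\delta)^{-1}\, \delta\, S(y_{(1)})\, \alpha(y_{(2)}).
$$
Then $R(ab) = R(b) R_0(a)$, $R(\delta) = 1$ and
$\Delta(R(z)) = R(z_{(2)}) \otimes \delta S(z_{(1)})$. We set
$$
\hat{\rho}(x \otimes y) = x_{(2)} \otimes y S(x_{(1)}), \qquad
\hat{\gamma}(x \otimes y) = R(y_{(2)}) x \otimes y_{(1)}.
$$

\begin{prop}\label{dual}
The data $\hat{H} = (H, \hat{\gamma}, \hat{\rho}, \phi, \epsilon)$ form a multiplier
Hopf monoid with integral which is dual to $H$. Its product is the convolution
\begin{equation}\label{conv}
x * y = x_{(2)}\, \phi(y S(x_{(1)})) = y_{(1)}\, \phi(y_{(2)} S(x)).
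\end{equation}
\end{prop}
\begin{proof}
We have $\hat{\rho} = \tau\rho^{-1}\tau$, so the three axioms involving only
$\hat{\rho}$ follow from those for $\rho$. The map
$\hat{\gamma} = \tau(\id \cotimes R)\rho_r(R_0^{-1} \cotimes \id)$ is an isomorphism,
and
$$
(\id \cotimes \phi)\hat{\gamma}(x \otimes y) = \phi(y) R(\delta) x = \phi(y) x.
$$
The maps $\hat{\rho}^{12}$ and $\hat{\gamma}^{23}$ commute because they act on the
middle leg by right and left multiplication, respectively.

For the pentagon equation we compute
\begin{align*}
\hat{\gamma}^{23}\hat{\gamma}^{12}(x \otimes y \otimes z)
&= R(y_{(2)}) x \otimes R(z_{(2)}) y_{(1)} \otimes z_{(1)}, \\
\hat{\gamma}^{12}\hat{\gamma}^{13}\hat{\gamma}^{23}(x \otimes y \otimes z)
&= R(y_{(2)}) R_0(\delta S(z_{(3)})) R(z_{(2)}) x \otimes R(z_{(4)}) y_{(1)}
\otimes z_{(1)}.
\end{align*}
These expressions agree since
$R_0(\delta S(z_{(2)})) R(z_{(1)}) = R_0(z_{(1)} S(z_{(2)})) = \epsilon(z) 1$.

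Finally, (\ref{delta}) and (\ref{sigma}) give
$$
\phi(R(z) x) = \phi\bigl(\delta S(x) \sigma(z \delta^{-1})\bigr) = \phi(z S(x)).
$$
Thus $(\phi \cotimes \id)\hat{\gamma}(x \otimes y)$ and
$(\id \cotimes \phi)\hat{\rho}(x \otimes y)$ are the two expressions in (\ref{conv}),
and they are equal by (\ref{inv2}).
\end{proof}

Recall from \cite[section 7]{Voigt} that the dual of a bornological quantum group is the
space of functionals $\phi S(\cdot\, a)$ for $a \in H$, with the bornology of $H$ and
with the transposes of $\Delta$ and $\mu$ as product and comultiplication. It is shown
there that this is a bornological quantum group whose dual is $H$. We can now state the
main theorem.

\begin{theorem}\label{main}
Let $H$ be a quantum pregroup. Then $\hat{H}$ is a multiplier Hopf monoid with integral,
and its unique dual is $H$. Moreover the following conditions are equivalent.
\begin{enumerate}
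\item[a)] $H$ is a bornological quantum group.
\item[b)] The functional $\phi$ is faithful.
\item[c)] $H$ has the approximation property.
\item[d)] The product of $\hat{H}$ is nondegenerate.
\end{enumerate}
They are satisfied if $\phi$ is positive for some bounded involution on the algebra $H$.
When they hold, $\hat{H}$ is the dual bornological quantum group of $H$ with the
opposite comultiplication.
\end{theorem}
\begin{proof}
By proposition \ref{dual} the structures $H$ and $\hat{H}$ are dual to each other. Any
dual of $\hat{H}$ has the same $\rho$, $\epsilon$ and $\phi$ as $H$, and hence the same
$\gamma$ by proposition \ref{approxid}.

Conditions b) and c) are equivalent by proposition \ref{faithful} and theorem \ref{ap}.
Together they are equivalent to a) by theorem \ref{regular}. Since
$\epsilon(x * y) = \phi(y S(x))$, condition b) implies d). Conversely, if
$\phi(Hc) = 0$ then $S^{-1}(c) * y = 0$ for all $y$ by (\ref{conv}). Thus d) implies b),
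in view of (\ref{sigma}). The assertion on positive functionals is part of proposition
\ref{faithful}.

Assume that the conditions hold. The formula $J(y)(a) = \phi(y S(a))
= \phi S(a S^{-1}(y))$ defines a bornological isomorphism $J$ from $H$ onto the dual
quantum group. Using (\ref{inv2}) we obtain
$$
\bigl((J \cotimes J)\hat{\rho}(x \otimes y)\bigr)(a \otimes b)
= \phi(x_{(2)} S(a))\, \phi(y S(b x_{(1)})) = J(x)(a_{(1)})\, J(y)(b a_{(2)}),
$$
and in the same way $J(x * y)(a) = J(x)(a_{(1)}) J(y)(a_{(2)})$. So $J$ is an algebra
isomorphism which carries $\hat{\rho}$ to the Galois map $\rho_l$ of the
comultiplication $\hat{\Delta}(\omega)(a \otimes b) = \omega(ba)$. It then carries
$\hat{\gamma}$ to the corresponding map $\gamma_r$, by proposition \ref{approxid} for
the dual quantum group.
\end{proof}

\section{Special cases and examples}\label{secex}

In this section we record some consequences of our results and examine the hypotheses in
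definition \ref{defpre}.

Vector spaces with the fine bornology have the approximation property. Hence a
nondegenerate complex algebra with a regular comultiplication is an algebraic quantum
group as soon as $\gamma_r$ is bijective and there is a nonzero left integral.

Next let $H$ be a unital Fr\'echet Hopf algebra with respect to the completed projective
tensor product, with continuous antipode and a nonzero continuous left integral. The
precompact bornology is compatible with tensor products and with the approximation
property of Fr\'echet spaces, see \cite{Meyer}, \cite[section 2]{Voigt}, and it turns
$H$ into a quantum pregroup. We conclude that the integral is unique up to a scalar and
that the antipode has a continuous inverse. This extends the theorems of Sullivan and
Radford. Moreover the integral is faithful if and only if $H$ has Grothendieck's
approximation property.

The integral cannot be omitted from definition \ref{defpre}. Takeuchi \cite{Takeuchi}
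constructed Hopf algebras whose antipode is not bijective. For these $\gamma_r$ is
invertible and $\gamma_l$ is not.

In condition b) one may replace $\gamma_r$ by $\rho_r$, by passing to the opposite
algebra. One may not replace it by $\gamma_l$ or $\rho_l$. Indeed, for
$H = \mathbb{C}^2$ with $\Delta(a) = 1 \otimes a$ both of these maps are invertible and
every functional is left invariant, but there is no counit.

Finally, condition b) cannot be traded for faithful integrals, in contrast to the
algebraic results in \cite{vDW}, \cite{vD4}. Let $H$ be the Fr\'echet space of functions
$f$ on $\mathbb{Z}$ for which all norms
$$
\| f \|_m = \sum_{n \in \mathbb{Z}} |f(n)|\, m^{\max(n, 0)}, \qquad m = 1, 2, \dots
$$
are finite, equipped with the precompact bornology. The standard vectors $e_n$ form a
basis, so $H$ has the approximation property. It is a unital algebra under convolution,
and $\Delta(e_n) = e_n \otimes e_n$ defines a bounded comultiplication with bounded
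counit, since the projective norm of $\Delta(f)$ associated to $\| \cdot \|_m$ is at
most $\| f \|_{m^2}$. The functional $\phi(f) = f(0)$ is faithful and invariant on both
sides. If $\gamma_r$ were an isomorphism, then $S(e_n) = e_{-n}$ would define a bounded
map by proposition \ref{antipode}. However, the sequence $e_{-n}/n$ tends to zero as
$n \to \infty$, whereas $e_n/n$ is unbounded. Since $H$ is commutative and
cocommutative, none of its Galois maps is an isomorphism.

\end{document}
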